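\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pai}[2]{\langle#1,#2\rangle}

\title{THE CARTAN--HADAMARD THEOREM\\ FOR MAGNETIC AND TONELLI SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Cartan--Hadamard theorem is studied on a single energy level of a
convex Hamiltonian system, with no assumption on the position of the energy
relative to Ma\~n\'e's critical value. We prove that the exponential map is
a covering for every bounded magnetic field of non-positive magnetic
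curvature on a complete manifold, and for every Tonelli level with bounded
asymptote over a closed manifold. In both cases the energy is at least the
critical value of the universal cover. This answers, for these levels and
in all dimensions, a question of Ma\~n\'e. We also show that the other
classical form of the theorem fails for magnetic fields: there is a complete
magnetic surface of bounded geometry, without conjugate points, on which
no exponential map is onto.
\end{abstract}

\medskip
\noindent
{\sl Key words}: conjugate points, magnetic curvature, Ma\~n\'e critical
value, Hamilton--Jacobi equation, Green bundles.

\noindent
{\sl Mathematics Subject Classification (2020)}: 37J51, 53C22, 53D25, 70H20.

\tableofcontents

\section{Introduction}

The Cartan--Hadamard theorem turns infinitesimal information about geodesics
into global information. It has two usual forms: the exponential map of a
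complete Riemannian manifold is a covering if the curvature is non-positive
or, more generally, if there are no conjugate points. The proof rests on the
Gauss lemma, by which the length of a geodesic cannot change faster than its
endpoint moves. For a charged particle of given energy this lemma fails.
A small displacement of the endpoint may sweep a large magnetic flux, and
the travel time may then change by a large amount.

For a Tonelli Lagrangian on a closed manifold the difficulty is tied to
Ma\~n\'e's critical values $c_u\le c_0$ of the universal and abelian covers.
Contreras, Iturriaga, G.~Paternain and M.~Paternain \cite{CIPP00} proved that,
on a level $k>c_u$ without conjugate points, any two points of the universal
cover are joined by a unique trajectory. They also proved that this property
forces $k\ge c_u$. Thus a Cartan--Hadamard theorem with purely infinitesimal
hypotheses has to locate the energy with respect to $c_u$.

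Ma\~n\'e asked whether every level below $c_0$ has conjugate points.
There are Anosov levels between $c_u$ and $c_0$ \cite{PP97}, and the question
for $k<c_u$ is recorded as open in \cite{Co}. Contreras showed there that
conjugate points exist for an open set of subcritical energies of full
measure, and on subcritical levels satisfying the Palais--Smale condition.
For an individual level, it is known that the Anosov property implies
$k>c_u$ \cite{CIPP98}; see \cite{BP} for non-exact magnetic fields.

There is also a natural notion of magnetic curvature, which appears in
Wojtkowski's criterion for hyperbolicity \cite{Wo} and has been developed by
Assenza \cite{As} and by Assenza, Marshall Reber and Terek \cite{AMT}.
When it is non-positive there are no conjugate points. Global results of
Cartan--Hadamard type were obtained by Grognet \cite{Gr}, for fields which are
weak with respect to a negative curvature bound, and by Adachi \cite{Ad}, for
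K\"ahler magnetic fields. Non-positive magnetic curvature allows behaviour as
degenerate as the horocycle flow, which is not Anosov and lies exactly at the
critical value.

In this paper we settle both forms of the Cartan--Hadamard problem for
bounded magnetic fields on complete manifolds. The curvature form is true
(Theorem~\ref{thm:mag}) and the conjugate point form is false
(Theorem~\ref{thm:ex}). Over a closed manifold we prove the covering property
for every Tonelli level with bounded asymptote, and in fact under a weaker
growth condition (Theorem~\ref{thm:asym}). In the positive results no
assumption is made on the energy or on the cohomology class of the field:
the inequality between the energy and the critical value is a conclusion.
We do not settle Ma\~n\'e's question for levels violating the growth condition.

Our substitute for the Gauss lemma is a differential inequality. As the
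endpoint moves, the travel time may grow exponentially, but under our
hypotheses it cannot become infinite. We then lift paths as in Hadamard's
global inverse function theorem (see \cite{Pl}).

Section~\ref{sec:crit} contains the general criterion and its consequences for
the Hamilton--Jacobi equation. Levels with bounded asymptote are treated in
Section~\ref{sec:asym}, and magnetic curvature in Section~\ref{sec:mag}.
The counterexample is constructed in Section~\ref{sec:ex}.

\paragraph{Notation:}
$Q$ is a connected manifold of dimension $n\ge2$, with a complete Riemannian
metric $g$ and a closed 2-form $\sigma$. Its universal cover is $\wQ$, and
lifted objects keep their names. On $\pi\colon T^*Q\to Q$ we consider the
Liouville form $\theta=p_i\,dq^i$ and the symplectic form
$\Omega=d\theta+\pi^*\sigma$. The Hamiltonian $H\in C^\infty(T^*Q)$ is
Tonelli: on each fibre it is superlinear and has positive definite Hessian.
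Its vector field $Z$ is defined by $i(Z)\Omega=-dH$.

The graph of a 1-form $\alpha$ is Lagrangian when $d\alpha=-\sigma$.
The critical value is
\[
c=\inf\Bigl\{\,\sup_{\wQ}H\circ\alpha\ \Bigm|\
\alpha\hbox{ a smooth 1-form on }\wQ,\ d\alpha=-\sigma\Bigr\},
\]
with $\inf\emptyset=+\infty$ (see \cite{CFP}). If $Q$ is closed and
$\sigma=0$, then $c=c_u$ by \cite{CIPP98}.

\section{The Cartan--Hadamard problem on an energy level}
\label{sec:crit}

\subsection{Statement of the problem}

Fix $k\in\R$, put $\Sigma=H^{-1}(k)$, and suppose that there is a 1-form
$\beta$ on $Q$ with $H\circ\beta<k$. For closed $Q$ this means that
\[
k>e_0:=\max_q\min_pH(q,p)\,,
\]
since we may take for $\beta(q)$ the minimum point of $H$ on $T_q^*Q$.
Each $\Sigma_q=\Sigma\cap T_q^*Q$ is a strictly convex sphere around
$\beta(q)$. We write
\[
\lambda=\theta-\pi^*\beta\,,\qquad \sigma_\beta=\sigma+d\beta\,,
\qquad\hbox{so that}\qquad \Omega=d\lambda+\pi^*\sigma_\beta\,.
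\]
By convexity, on $\Sigma$ we have
$\lambda(Z)=\pai{p-\beta}{\partial_pH}\ge k-H\circ\beta>0$.
We parametrize the orbits by the vector field $R=Z/\lambda(Z)$, whose flow is
denoted by $\phi_t$, and we put $v=T\pi\circ R$. Then, on $\Sigma$,
\begin{equation}
\lambda(R)=1\,,\qquad i(R)\Omega=0\,.
\label{eq:R}
\end{equation}
In particular $\phi_t$ preserves $\Omega|_\Sigma$. The projections
$\gamma(t)=\pi(\phi_t(z))$ are called trajectories.

\begin{assumption}
\label{ass}
There is $K>0$ such that $|p-\beta|\le K$ and $|v|\le K$ on $\Sigma$.
\end{assumption}

This assumption is in force from now on, and it makes $\phi_t$ complete.
It holds automatically if $Q$ is closed. It also holds for
$H=\frac12|p|^2$, $k=\frac12$ and $\beta=0$, where $t$ is arc length.

The Gauss map of $\Sigma_x$ is a diffeomorphism. Hence
$(z,t)\mapsto t\,v(z)$ is a diffeomorphism from $\Sigma_x\times(0,\infty)$
onto $T_xQ-\{0\}$, and we can define
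\[
\exp_x\colon T_xQ\to Q\,,\qquad \exp_x(t\,v(z))=\pi(\phi_t(z))\quad(t\ge0)\,.
\]
This map is smooth away from $0$. In a chart it reads
$x+t\,v(z)+t^2G(z,t)$ with $G$ smooth. As a function of $w=t\,v(z)$, the last
term is $O(|w|^2)$ and its differential is $O(|w|)$. Therefore $\exp_x$ is
$C^1$, and its differential at $0$ is the identity.

A {\sl Jacobi field} along $\gamma$ is a field $J(t)=T(\pi\circ\phi_t)(\xi)$
with $\xi\in T_z\Sigma$. It is {\sl radial} if $\xi$ is tangent to
$\Sigma_x$, where $x=\pi(z)$. We denote by $|J(t)|_\perp$ the distance from
$J(t)$ to the line $\R\dot\gamma(t)$.

\begin{definition}
A point $x$ is a {\rm pole} if $|J(t)|_\perp\ne0$ for every $t>0$ and every
radial field issuing from $x$ with $\xi\neq0$; that is, if $\exp_x$ is a
local diffeomorphism.
\end{definition}

\paragraph{Cartan--Hadamard problem.}
{\it To decide, from conditions on the Jacobi fields of the single level
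$\Sigma$, whether $\exp_x$ is a covering map.}

\subsection{Variation of the travel time}

We begin with the first variation formula, written so as to isolate the
failure of the Gauss lemma.

\begin{proposition}
\label{prop:var}
Let $z(s)\in\Sigma_x$ and $T(s)>0$ be $C^1$ functions, and put
$y(s)=\pi(\phi_{T(s)}(z(s)))$. Let $\gamma$ be the trajectory of $z(s)$,
let $J$ be the radial field defined by $z'(s)$, and let $p=\phi_{T(s)}(z(s))$.
Then $|J(T)|_\perp\le|y'|$ and
\begin{equation}
T'=\pai{p-\beta}{y'}+\int_0^T\sigma_\beta(\dot\gamma,J)\,dt\,.
\label{eq:var}
\end{equation}
\end{proposition}
\begin{proof}
We have $y'=J(T)+T'\dot\gamma(T)$, which gives the inequality.
Put $\xi(t)=T\phi_t(z'(s))$. By \eqref{eq:R} and Cartan's formula,
$\mathcal L_R\lambda=i(R)d\lambda=-i(R)\pi^*\sigma_\beta$ on $\Sigma$. Thus
\[
\frac{d}{dt}\lambda(\xi(t))=-\sigma_\beta(\dot\gamma,J)\,,
\qquad\lambda(\xi(0))=0\,.
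\]
On the other hand, $\pai{p-\beta}{y'}=\lambda(\xi(T))+T'$, because
$\lambda(R)=1$. These two relations give \eqref{eq:var}.
\end{proof}

\begin{theorem}
\label{thm:crit}
Let $x$ be a pole. Suppose that there is a continuous function
$\rho\colon[0,\infty)\to[0,\infty)$ such that
\begin{equation}
\Bigl|\int_0^t\sigma_\beta(\dot\gamma,J)\,ds\Bigr|\le\rho(t)\,|J(t)|_\perp
\qquad\hbox{and}\qquad\int_0^\infty\frac{dt}{1+\rho(t)}=\infty\,,
\label{eq:crit}
\end{equation}
the inequality holding for every $t>0$ and every radial field issuing
from $x$. Then $\exp_x$ is a covering map.
\end{theorem}
\begin{proof}
A local diffeomorphism into a connected manifold is a covering if every $C^1$
path can be lifted from every preimage of its initial point. Let
$y\colon[0,1]\to Q$ be such a path, and let $w\colon[0,s_0)\to T_xQ$ be a
lift, with $s_0\le1$. We have to extend it to $s_0$.

Write $w(s)=T(s)\,v(z(s))$, with $T(s)=0$ when $w(s)=0$. The function $T$ is
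continuous. Wherever it is positive, Proposition~\ref{prop:var} and
Assumption~\ref{ass} give
\[
|T'|\le\bigl(K+\rho(T)\bigr)\,|y'|\,.
\]
Consequently the function $\Phi(T)=\int_0^Tdt/(K+\rho(t))$ satisfies
\[
\Phi(T(s))\le\Phi(T(0))+{\rm length}(y)\,.
\]
By \eqref{eq:crit}, $\Phi$ tends to infinity, so $T$ is bounded. Hence
$w(s_j)$ converges to some $w_*$ along a sequence $s_j\to s_0$. By uniqueness
of lifts, $w$ coincides near $s_0$ with the composition of $y$ and the local
inverse of $\exp_x$ at $w_*$. This composition is the required extension.
\end{proof}

\noindent{\bf Remark:}
Let $Q$ be closed and $k>c$. On $\wQ$ we can choose $\beta$ with
$d\beta=-\sigma$ and $\sup H\circ\beta<k$. Assumption~\ref{ass} holds on $\wQ$
and $\sigma_\beta=0$, so the theorem applies with $\rho=0$. In this way one
recovers the supercritical theorem of \cite{CIPP00}. We shall use it when no
such $\beta$ is known to exist.

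\subsection{The Hamilton--Jacobi equation and the critical value}

If $\exp_x$ is a covering, the trajectories issuing from a point form a global
field of extremals on $\wQ$. For $\sigma=0$ the resulting bound on the
critical value is contained in \cite{CIPP00}. We include the argument for
arbitrary $\sigma$.

Given a primitive $A$ of $\sigma$ on $\wQ$, the action at energy $k$ of a
Lipschitz curve $y$ in $\wQ$ is
\[
\mathcal A(y)=\int\bigl(h(\dot y)+A(\dot y)\bigr)\,dt\,,\qquad
h(u)=\max_{p\in\Sigma_q}\pai pu\quad(u\in T_q\wQ)\,.
\]
This is the Maupertuis form of the free-time action. For $u=v(z)$ the maximum
is attained at $p=z$.

\begin{proposition}
\label{prop:HJ}
Suppose that $\exp_x$ is a covering, and denote also by $x$ a lift of this
point to $\wQ$. Then $\wQ$ is diffeomorphic to $\R^n$. Moreover, if $A$ is a
primitive of $\sigma$ on $\wQ$, then:
\begin{enumerate}
\item There is a locally Lipschitz function $W_x$ on $\wQ$, smooth away
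from $x$, such that $H\circ(dW_x-A)=k$ on $\wQ-\{x\}$.
\item Every trajectory segment issuing from $x$ minimizes $\mathcal A$ among
the curves in $\wQ$ with the same endpoints.
\item $c\le k$.
\end{enumerate}
\end{proposition}
\begin{proof}
The lifted map $\exp_x\colon T_x\wQ\to\wQ$ is a $C^1$ diffeomorphism.
Therefore the relation $\alpha(\pi(\phi_t(z)))=\phi_t(z)$, for $z\in\Sigma_x$
and $t>0$, defines a smooth 1-form $\alpha$ on $\wQ-\{x\}$ with
$H\circ\alpha=k$. Its graph is the flow-out of $\Sigma_x$. Since $\Omega$
vanishes on $\Sigma_x$, equation \eqref{eq:R} shows that this graph is
Lagrangian, so $\alpha+A$ is closed.

The form $\alpha+A$ is bounded near $x$. Hence it has no period around $x$,
even if $n=2$, and it is the differential of a function $W_x$ which extends
to $x$ as a locally Lipschitz function. This proves (1).

Along any Lipschitz curve $y$ we have
$\frac{d}{dt}W_x(y)\le h(\dot y)+A(\dot y)$ almost everywhere, with equality
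along the trajectories issuing from $x$. This proves (2).

For (3), take a chart around $x$ and a cut-off function $0\le\chi\le1$,
compactly supported in the chart and equal to $1$ near $x$. Let
$W^\epsilon$ be a mollification of $W_x$ in the chart. The function
$W'=\chi W^\epsilon+(1-\chi)W_x$ is smooth, and
\[
dW'=\chi\,dW^\epsilon+(1-\chi)\,dW_x+(W^\epsilon-W_x)\,d\chi\,.
\]
The last term tends uniformly to zero. By the convexity and continuity of $H$,
we get $H\circ(dW'-A)\le k+o(1)$ on the support of $\chi$ as $\epsilon\to0$.
Elsewhere $H\circ(dW'-A)=k$. Since $d(dW'-A)=-\sigma$, we conclude that
$c\le k$.
\end{proof}

\section{Levels with bounded asymptote}
\label{sec:asym}

In this section $Q$ is closed and $k>e_0$.

\subsection{Green bundles and radial Jacobi fields}

The quotient $\N=T\Sigma/\R R$ is a symplectic vector bundle, on which the
linearized flow acts symplectically. The tangent spaces to the spheres
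$\Sigma_q$ define a Lagrangian subbundle $V\subset\N$. The map $T\pi$
identifies $\N/V$ with the normal spaces $T_qQ/\R v$ of the trajectories.

On a level without conjugate points the limits
\[
E^u_z=\lim_{t\to\infty}T\phi_t\bigl(V_{\phi_{-t}(z)}\bigr)\,,\qquad
E^s_z=\lim_{t\to\infty}T\phi_{-t}\bigl(V_{\phi_t(z)}\bigr)
\]
exist. They form invariant Lagrangian subbundles transverse to $V$, not
necessarily continuous, called the Green bundles \cite{Gre,CI}. Extending the
Riemannian terminology of \cite{Es}, we say that the level has {\sl bounded
asymptote} if the Jacobi fields of $E^s$ satisfy
$|J(t)|_\perp\le C|J(s)|_\perp$ for all $s\le t$, with a uniform constant $C$.
We shall need only the following weaker property.

\begin{definition}
Let $\Lambda\colon[0,\infty)\to[1,\infty)$ be continuous and non-decreasing.
The level is {\rm $\Lambda$-bounded in the past} if, for every $z\in\Sigma$,
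there is a Lagrangian subspace $E\subset\N_z$, all of whose images under the
flow are transverse to $V$, and whose Jacobi fields satisfy
\[
|J(s)|_\perp\le\Lambda(t-s)\,|J(t)|_\perp\qquad\hbox{for all }s\le t\,.
\]
It is {\rm $\Lambda$-bounded in the future} if the same holds with $J(s)$ and
$J(t)$ interchanged.
\end{definition}

Bounded asymptote is the case where $E=E^s$ and $\Lambda$ is constant.
Anosov levels are examples, because their stable bundle is continuous and
transverse to the vertical \cite{PP94}.

Theorem~\ref{thm:crit} concerns radial fields, so we have to transfer the
bound to them. For $n=2$ this is Sturm comparison. In general we have:

\begin{proposition}
\label{prop:rad}
If the level is $\Lambda$-bounded in the past, then every point is a pole, and
there is a constant $C$ such that every radial field satisfies
\[
|J(s)|_\perp\le C\,\Lambda(t)^2\,|J(t)|_\perp\qquad(0\le s\le t)\,.
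\]
\end{proposition}
\begin{proof}
Along an orbit, choose a Lagrangian complement of $V$, a frame of $\N/V$, and
the dual frame of $V$. The linearized flow is then a linear Hamiltonian system
\[
\dot a=Ma+Bb\,,\qquad\dot b=-Sa-M^{\top}b\,,
\]
where $a$ represents $J$ modulo $\dot\gamma$, and $B,S$ are symmetric.
The matrix $B$ represents the restriction of $\partial_p^2H/\lambda(Z)$ to
$V$. It is positive definite and defines a metric on $\N/V$. By compactness,
this metric is uniformly equivalent to $|\cdot|_\perp$. We use this metric and
an orthonormal frame, so that $B=I$. The only effect on the hypothesis is to
multiply $\Lambda$ by a constant.

Fix $t>0$. Let $(U,U_1)$ be the matrix solution spanning $E$ for which
$U(t)=I$. The matrix $U(s)$ is invertible for every $s$, and $U^\top U_1$ is
symmetric. The hypothesis says that
\begin{equation}
\|U(s)U(r)^{-1}\|\le\Lambda(t)\qquad(0\le s\le r\le t)\,.
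\label{eq:U}
\end{equation}
For any solution $(a,b)$, the Wronskian $d=U^\top b-U_1^\top a$ is constant,
and
\[
\frac{d}{ds}(U^{-1}a)=U^{-1}(b-U_1U^{-1}a)=U^{-1}U^{-\top}d\,.
\]
A radial field has $a(0)=0$, and hence
\[
a(s)=U(s)P(s)\,d\,,\qquad P(s)=\int_0^sU(r)^{-1}U(r)^{-\top}dr\,.
\]
By \eqref{eq:U} we have $\|U(r)\|\le\Lambda(t)$ on $[0,t]$, so
$P(t)\ge t\,\Lambda(t)^{-2}I$. In particular $a(t)=P(t)d$ vanishes only for
the zero solution, and every point is a pole. Furthermore,
\[
\int_0^t|U(r)^{-\top}d|^2\,dr=\pai{P(t)^{-1}a(t)}{a(t)}
\le\frac{\Lambda(t)^2}{t}\,|a(t)|^2\,.
\]
Now we write
\[
a(s)=U(s)\,a(t)-\int_s^tU(s)U(r)^{-1}\,U(r)^{-\top}d\;dr\,.
\]
Using \eqref{eq:U} and the Cauchy--Schwarz inequality, we obtain
$|a(s)|\le\bigl(\Lambda(t)+\Lambda(t)^2\bigr)|a(t)|$.
\end{proof}

\subsection{The covering theorem and Ma\~n\'e's question}

\begin{theorem}
\label{thm:asym}
Let $Q$ be closed, $\sigma$ any closed 2-form, $H$ a Tonelli Hamiltonian and
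$k>e_0$. Suppose that $H^{-1}(k)$ is $\Lambda$-bounded in the past or in the
future, where
\begin{equation}
\int_1^\infty\frac{dt}{t\,\Lambda(t)^2}=\infty\,.
\label{eq:osg}
\end{equation}
Then:
\begin{enumerate}
\item $\exp_x$ is a covering for every $x$. Thus $\wQ$ is diffeomorphic to
$\R^n$, and there is exactly one trajectory segment of energy $k$ from any
point of $\wQ$ to any other.
\item Every trajectory segment of energy $k$ minimizes the action in $\wQ$.
\item $c\le k$. In particular, $\sigma$ has a bounded primitive on $\wQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that the level is $\Lambda$-bounded in the past. As
$\sigma_\beta$ is skew-symmetric, we have
$|\sigma_\beta(\dot\gamma,J)|\le K\|\sigma_\beta\|_\infty|J|_\perp$.
By Proposition~\ref{prop:rad}, every point is a pole and the inequality in
\eqref{eq:crit} holds with $\rho(t)=C'\,t\,\Lambda(t)^2$. The integral in
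\eqref{eq:crit} diverges by \eqref{eq:osg}. The three assertions follow from
Theorem~\ref{thm:crit} and Proposition~\ref{prop:HJ}.

Suppose now that it is $\Lambda$-bounded in the future. Replacing
$(H(q,p),\sigma,\beta)$ by $(H(q,-p),-\sigma,-\beta)$ reverses all the
trajectories, and the first case applies to the reversed system. Hence there
is exactly one trajectory segment of the original system from any point of
$\wQ$ to any other, and no non-trivial one from a point to itself. So each
lifted $\exp_x$ is bijective. It is also a local diffeomorphism, because the
condition $T\phi_t(V)\cap V=0$ is unchanged by time reversal. This proves (1),
and Proposition~\ref{prop:HJ} gives the rest.
\end{proof}

Taking $\sigma=0$, and $\Lambda$ constant or a multiple of
$\sqrt{\log(e+t)}$, we obtain:

\begin{corollary}
\label{cor:mane}
Let $L$ be a Tonelli Lagrangian on a closed manifold of any dimension, and let
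$k>e_0$ be an energy without conjugate points. If the level has bounded
asymptote, then $k\ge c_u(L)$. The same holds if the stable Green fields
satisfy only
\[
|J(t)|_\perp\le C\sqrt{\log(e+t-s)}\;|J(s)|_\perp\qquad(s\le t)\,,
\]
or if the unstable ones satisfy the time-reversed inequality.
\end{corollary}

The restriction $k>e_0$ is harmless for Ma\~n\'e's question, since regular
levels below $e_0$ always have conjugate points \cite{CI}.

\subsection{Global solutions}

The functions $W_x$ are singular at $x$. Busemann's construction removes the
singularity and produces invariant Lagrangian graphs which cover the level.

\begin{proposition}
Under the hypotheses of Theorem~\ref{thm:asym}, let $A$ be a primitive of
$\sigma$ on $\wQ$. For every point $z$ of the lifted level there is a function
$W\in C^{1,1}_{\rm loc}(\wQ)$ with $H\circ(dW-A)=k$, such that the graph of
$dW-A$ is invariant and contains $z$.
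\end{proposition}
\begin{proof}
Put $x_j=\pi(\phi_{-j}(z))$. By the time reversal argument above, the
exponential map of the reversed system at $\pi(z)$ is a homeomorphism onto
$\wQ$. Hence $x_j$ leaves every compact set. The functions
$W_{x_j}-W_{x_j}(\pi(z))$ are locally equi-Lipschitz, so a subsequence
converges locally uniformly to a function $W$. The increment of $W$ along any
curve is at most its action.

Given $q\in\wQ$, the travel time from $x_j$ to $q$ tends to infinity, because
$|v|\le K$. A subsequence of the arrival covectors converges in $\Sigma_q$.
Its limit defines a complete trajectory through $q$ which is calibrated; that
is, the increment of $W$ equals the action on each of its segments. For
$q=\pi(z)$ this is the trajectory of $z$.

We now use a standard local fact of weak KAM theory \cite{Fa}: a function
dominated by the action, such that a complete calibrated curve passes through
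every point, is $C^{1,1}_{\rm loc}$, and its differential is the canonical
momentum of each such curve. Here the canonical momentum is $p+A$, and the
assertion follows.
\end{proof}

\section{Magnetic systems of non-positive curvature}
\label{sec:mag}

\subsection{The Jacobi equation}

Now $(Q,g)$ is only assumed to be complete. We take $H=\frac12|p|^2$,
$k=\frac12$ and $\beta=0$. Any other positive energy $k$ reduces to this one
on replacing $\sigma$ by $\sigma/\sqrt{2k}$. Define the skew-symmetric
endomorphism $Y$ by $g(Yu,w)=\sigma(w,u)$. The trajectories are the unit speed
solutions of $\nabla_t\dot\gamma=Y\dot\gamma$. For orthonormal vectors $v,w$,
the magnetic sectional curvature \cite{Wo,As} is
\begin{equation}
\kappa(v,w)=\sec(v,w)-g\bigl((\nabla_wY)v,w\bigr)
+\tfrac34\,g(Yv,w)^2+\tfrac14\,|Yw|^2\,.
\label{eq:kappa}
\end{equation}

We recall how it enters the Jacobi equation (compare \cite{AMT}). Write
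$v=\dot\gamma$, denote $\nabla_t$ by a prime, and let ${\rm Rm}$ be the
curvature tensor of $g$. A Jacobi field satisfies
\[
J''+{\rm Rm}(J,v)v-(\nabla_JY)v-YJ'=0\,,\qquad g(J',v)=0\,.
\]
Put $J=\tau v+N$ with $N\perp v$. The second equation reads
$\tau'=g(N,Yv)$. Let $\Pi$ be the orthogonal projection onto $v^\perp$, and
put $D=\Pi\nabla_t$ and $Y_\perp=\Pi Y\Pi$. The normal part of the first
equation is
\[
D^2N-Y_\perp DN+{\rm Rm}(N,v)v-(\nabla_NY)v+g(N,Yv)\,Yv=0\,.
\]
The operator $\D=D-\frac12Y_\perp$ is a metric connection on $v^\perp$, and
$DY_\perp=\Pi(\nabla_vY)\Pi$. Therefore
\begin{equation}
\D^2N+\M N=0\,,
\label{eq:jac}
\end{equation}
where
\[
\M N={\rm Rm}(N,v)v-(\nabla_NY)v+\tfrac12\Pi(\nabla_vY)N
+g(N,Yv)\,Yv-\tfrac14Y_\perp^2N\,.
\]
Since $|Y_\perp w|^2=|Yw|^2-g(Yv,w)^2$, we have $g(\M w,w)=\kappa(v,w)$ for
every unit vector $w\perp v$.

\subsection{The magnetic Cartan--Hadamard theorem}

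\begin{theorem}
\label{thm:mag}
Let $(Q,g)$ be complete, let $\sigma$ be a bounded closed 2-form, and suppose
that $\kappa\le0$. Then $\exp_x$ is a covering for every $x$, and every unit
speed trajectory segment minimizes the action in $\wQ$. Moreover
$c\le\frac12$; that is, for every $\epsilon>0$ the form $\sigma$ has a
primitive on $\wQ$ of norm at most $1+\epsilon$.
\end{theorem}
\begin{proof}
Let $J$ be a non-zero radial field. Then $N(0)=0$ and $\D N(0)=J'(0)\ne0$.
By \eqref{eq:jac},
\[
\frac{d^2}{dt^2}|N|^2=2\,|\D N|^2-2\,g(\M N,N)\ge0\,,
\]
with strict inequality at $t=0$. Hence $|J|_\perp=|N|$ is positive and
increasing for $t>0$. Every point is therefore a pole, and
\[
\Bigl|\int_0^t\sigma(\dot\gamma,J)\,ds\Bigr|
\le\|\sigma\|_\infty\,t\,|J(t)|_\perp\,.
\]
We apply Theorem~\ref{thm:crit} with $\rho(t)=\|\sigma\|_\infty t$, and then
Proposition~\ref{prop:HJ}.
\end{proof}

The proof uses only that $|J|_\perp$ increases along radial fields. It
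therefore covers the magnetic analogue of manifolds without focal points.

\paragraph{Example}
Let $Q$ be a hyperbolic surface and $\sigma$ its area form. Then
$\kappa=-1+\frac34+\frac14=0$, and the trajectories are horocycles. The ratio
of area to perimeter of large hyperbolic discs tends to $1$. By Stokes'
theorem, no primitive of $\sigma$ on $\wQ$ has supremum norm less than $1$.
Thus $c=\frac12=k$, and the inequality $c\le k$ in
Theorems~\ref{thm:asym} and~\ref{thm:mag} cannot be made strict.

\section{A system without conjugate points whose exponential maps are not onto}
\label{sec:ex}

In Riemannian geometry the hypothesis of non-positive curvature can be
weakened to the absence of conjugate points. We show that this is not possible
in Theorem~\ref{thm:mag}.

\begin{theorem}
\label{thm:ex}
On $\R^2$, with coordinates $(r,\vartheta)$, there are a complete metric with
curvature in $[-9,-\frac12]$ and a 2-form $\sigma$ with the following
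properties:
\begin{enumerate}
\item The curvature, the form $\sigma$, and all their covariant derivatives
are bounded.
\item The unit speed level has no conjugate points.
\item There is a constant $C$ such that $\vartheta(t)-\vartheta(s)\le C$ for
all $s\le t$, along every unit speed trajectory.
\end{enumerate}
In particular, every point $x$ is a pole and no map $\exp_x$ is onto.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The system}

Put $\epsilon=1/50$ and
\[
\zeta=\frac1{1+e^{3r/4}}\,,\qquad f=\epsilon\,\zeta\,,\qquad
\ell=e^r\bigl(1+e^{-3r/4}\bigr)^{16/3}\,.
\]
We take
\[
g=dr^2+\ell^2d\vartheta^2\,,\qquad\sigma=dA\,,\qquad A=-(\ell-f)\,d\vartheta\,.
\]
Since $\ell\ge e^{|r|}\ge1$, the metric is complete. In this section primes
denote derivatives with respect to $r$. Put $m=\ell'/\ell$ and
$\eta=-f'/\ell$. From $\zeta'=-\frac34\zeta(1-\zeta)$ we obtain
\begin{equation}
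m=1-4\zeta\,,\quad m'=\frac{4\ell\eta}{\epsilon}\,,\quad
\frac{f''}{f'}=-\tfrac34(1-2\zeta)\,,\quad
0<\eta\le\epsilon\,,\quad|\eta'|\le4\eta\,.
\label{eq:data}
\end{equation}
The Gaussian curvature is $-m'-m^2=-(1-5\zeta+13\zeta^2)$, which lies in
$[-9,-\frac12]$. Up to sign, the strength of the field is
$b=(\ell-f)'/\ell=m+\eta$. The functions $m$ and $\eta$ are bounded together
with all their derivatives, and the connection coefficients of the frame
$(\partial_r,\ell^{-1}\partial_\vartheta)$ are $0$ and $\pm m$. This
proves~(1).

Write $\dot r=\sin\psi$ and $\ell\dot\vartheta=\cos\psi$. The momentum
$\mu=\ell^2\dot\vartheta-(\ell-f)$ is a constant of the motion. Equivalently,
\begin{equation}
u:=f-\mu=\ell\,(1-\cos\psi)\,.
\label{eq:mom}
\end{equation}
The remaining equation of motion is $\dot\psi=m\cos\psi-b$.

Translations in $\vartheta$ preserve the system, so $\partial_\vartheta$ is a
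Jacobi field along every trajectory. Its normal component is
$y=\ell\sin\psi=\ell\dot r$, and
\begin{equation}
y^2=u\,(2\ell-u)\,,\qquad\dot y=\ell\,(m-b\cos\psi)\,.
\label{eq:y}
\end{equation}
Differentiating once more, we find that equation \eqref{eq:jac} is
$\ddot y+\kappa y=0$, with
\[
\kappa=-m'-m^2+b^2+b'\cos\psi
=-m'(1-\cos\psi)+2m\eta+\eta^2+\eta'\cos\psi\,.
\]
By \eqref{eq:data} and \eqref{eq:mom},
\begin{equation}
\kappa\le\eta\,\Bigl(7-\frac{4u}{\epsilon}\Bigr)\,.
\label{eq:kbound}
\end{equation}

\subsection{Absence of conjugate points}

We show that along each trajectory a non-trivial solution of the scalar Jacobi
equation has at most one zero. By Sturm's theorems, it suffices to have
$\kappa\le0$ or to find one solution without zeros. There are three cases.

\medskip
\noindent{\sl Case $\mu\le-2\epsilon$.}
Here $u\ge2\epsilon$, so $\kappa<0$ by \eqref{eq:kbound}.

\medskip
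\noindent{\sl Case $-2\epsilon<\mu\le0$.}
Here $0<u<3\epsilon<2\ell$, so $y$ has no zeros by \eqref{eq:y}.

\medskip
\noindent{\sl Case $\mu>0$.}
By \eqref{eq:mom} we have $\mu<\epsilon$, and the trajectory stays in
$r\le r_\mu$, where $f(r_\mu)=\mu$. As a function of $r$, the quantity
$\dot r^2=u(2\ell-u)/\ell^2$ is positive for $r<r_\mu$ and has a simple zero
at $r_\mu$. Hence $r$ reaches $r_\mu$ exactly once, say at $t=0$, and $r(t)$
and $\kappa(t)$ are even functions. We construct a positive even solution.

For $t>0$ the function $u$ increases, and we use it as a parameter. We have
\[
\frac{dt}{y^2}=w\,u^{-3/2}\,du\,,\qquad
w=\frac{\ell}{|f'|\,(2\ell-u)^{3/2}}\,,
\]
where $w$ is a smooth positive function of $u\in[0,\epsilon-\mu)$. Now
\[
(\log w)'=m+\tfrac34(1-2\zeta)-\frac32\cdot\frac{2m+\eta}{2-u/\ell}\,.
\]
As $|m|\le3$ and $0\le u/\ell\le\epsilon$, the last fraction differs from $m$
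by at most $4\epsilon$. Therefore
\[
(\log w)'\ge\tfrac34(1-2\zeta)-\tfrac12m-6\epsilon
=\tfrac14+\tfrac12\zeta-6\epsilon>0\,.
\]
Since $u$ decreases with $r$, this means that $dw/du<0$. It follows that
\[
I(u)=\frac{2\,w(u)}{\sqrt u}-2\int_0^u\frac{dw}{du}(\nu)\,\frac{d\nu}{\sqrt\nu}
\]
is positive. Moreover $dI/du=-w\,u^{-3/2}$, that is, $\dot I=-1/y^2$. By
reduction of order, $y_2=|y|\,I$ is a positive solution for $t>0$.

As $t\to0$ we have $u=O(t^2)$ and
\[
y_2=\sqrt{2\ell-u}\;\bigl(2w(0)+O(u)\bigr)=2w(0)\sqrt{2\ell(r_\mu)}+O(t^2)\,.
\]
So the extension of $y_2$ to a solution on $\R$ has $y_2(0)>0$ and
$\dot y_2(0)=0$. Since $\kappa$ is even, $y_2$ is even, and hence positive
everywhere. This proves (2).

\subsection{The angular advance}

By (2), along a given trajectory $y$ either vanishes identically or vanishes
at most once. In the first case $\cos\psi=\pm1$. The value $+1$ is excluded,
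since \eqref{eq:y} would give $\dot y=-\ell\eta\ne0$. Thus $\vartheta$
decreases, and (3) holds.

In the second case $r$ takes each value at most twice. Wherever
$\dot\vartheta>0$ we have $\cos\psi>0$, so
$y^2=\ell u(1+\cos\psi)\ge\ell u$. At such points, apart from the possible zero
of $y$,
\[
\dot\vartheta\le\frac1\ell=\frac{|\dot r|}{|y|}\le\frac{|\dot r|}{\sqrt{\ell u}}\,.
\]
Setting $r_\mu=+\infty$ when $\mu\le0$, we obtain, for $s\le t$,
\[
\vartheta(t)-\vartheta(s)\le2\int_{-\infty}^{r_\mu}\frac{dr}{\sqrt{\ell\,(f-\mu)}}\,.
\]
Put $\delta=\min(1,r_\mu-r)$. Since $|f''/f'|\le1$,
\[
f(r)-\mu\ge\int_r^{r+\delta}|f'|\ge e^{-1}\,\delta\,|f'(r)|\,.
\]
Also $\zeta(1-\zeta)\ge\frac14e^{-3|r|/4}$ and $\ell\ge e^{|r|}$, so
$\ell\,|f'|\ge\frac{3\epsilon}{16}e^{|r|/4}$. Hence the integrand is at most a
fixed multiple of $e^{-|r|/8}\delta^{-1/2}$. The integral of this function is
at most $16$ over the set where $\delta=1$, and at most $2$ over the rest.
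The bound does not depend on $\mu$. This proves (3) and completes the proof
of Theorem~\ref{thm:ex}.\qed

\medskip
\noindent{\bf Remark:}
Here $|A|=1-f/\ell<1$, so $c\le k$, and the surface is not compact. The example
shows that the growth condition cannot be dropped from
Theorem~\ref{thm:crit}. It is not a counterexample to Ma\~n\'e's question.

\section{Conclusions and outlook}

On a fixed energy level the Gauss lemma acquires a flux term, and the
exponential map at a pole is a covering as soon as this term satisfies an
Osgood condition. This proves the Cartan--Hadamard theorem for non-positive
magnetic curvature and for Tonelli levels with bounded asymptote. It also
shows that such levels are never subcritical, without any appeal to
hyperbolicity or to the Palais--Smale condition.

Ma\~n\'e's question remains open in general. By Corollary~\ref{cor:mane}, in a
counterexample both Green bundles would have to violate every growth bound
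satisfying \eqref{eq:osg}. By Theorem~\ref{thm:ex}, bounded geometry and the
absence of conjugate points do not suffice to make the exponential map a
covering. A complete solution must therefore use the compactness of $Q$ in a
further way, or construct subsolutions of the Hamilton--Jacobi equation by
other means. We also do not know whether the inequality in
Corollary~\ref{cor:mane} is always strict, as it is for Anosov levels.

\begin{thebibliography}{99}

\bibitem{Ad}
T. Adachi, ``A theorem of Hadamard--Cartan type for K\"ahler magnetic fields'',
{\sl J. Math. Soc. Japan} {\bf 64} (2012).

\bibitem{As}
V. Assenza, ``Magnetic curvature and existence of a closed magnetic geodesic on
low energy levels'', {\sl Int. Math. Res. Not.} (2024).

\bibitem{AMT}
V. Assenza, J. Marshall Reber, I. Terek, ``Magnetic flatness and E. Hopf's
theorem for magnetic systems'', {\sl Comm. Math. Phys.} {\bf 406} (2025).

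\bibitem{BP}
K. Burns, G.P. Paternain, ``Anosov magnetic flows, critical values and
topological entropy'', {\sl Nonlinearity} {\bf 15} (2002).

\bibitem{CFP}
K. Cieliebak, U. Frauenfelder, G.P. Paternain, ``Symplectic topology of
Ma\~n\'e's critical values'', {\sl Geom. Topol.} {\bf 14} (2010).

\bibitem{Co}
G. Contreras, ``The Palais--Smale condition on contact type energy levels for
convex Lagrangian systems'', {\sl Calc. Var. Partial Differential Equations}
{\bf 27} (2006); arXiv:math/0304238.

\bibitem{CI}
G. Contreras, R. Iturriaga, ``Convex Hamiltonians without conjugate points'',
{\sl Ergodic Theory Dynam. Systems} {\bf 19} (1999).

\bibitem{CIPP98}
G. Contreras, R. Iturriaga, G.P. Paternain, M. Paternain, ``Lagrangian graphs,
minimizing measures and Ma\~n\'e's critical values'',
{\sl Geom. Funct. Anal.} {\bf 8} (1998).

\bibitem{CIPP00}
G. Contreras, R. Iturriaga, G.P. Paternain, M. Paternain, ``The Palais--Smale
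condition and Ma\~n\'e's critical values'',
{\sl Ann. Henri Poincar\'e} {\bf 1} (2000).

\bibitem{Es}
J.-H. Eschenburg, ``Horospheres and the stable part of the geodesic flow'',
{\sl Math. Z.} {\bf 153} (1977).

\bibitem{Fa}
A. Fathi, {\sl Weak KAM Theorem in Lagrangian Dynamics}, lecture notes,
preliminary version 10 (2008), Chapter~4.

\bibitem{Gre}
L.W. Green, ``A theorem of E. Hopf'', {\sl Michigan Math. J.} {\bf 5} (1958).

\bibitem{Gr}
S. Grognet, ``Flots magn\'etiques en courbure n\'egative'',
{\sl Ergodic Theory Dynam. Systems} {\bf 19} (1999).

\bibitem{PP94}
G.P. Paternain, M. Paternain, ``On Anosov energy levels of convex Hamiltonian
systems'', {\sl Math. Z.} {\bf 217} (1994).

\bibitem{PP97}
G.P. Paternain, M. Paternain, ``Critical values of autonomous Lagrangian
systems'', {\sl Comment. Math. Helv.} {\bf 72} (1997).

\bibitem{Pl}
R. Plastock, ``Homeomorphisms between Banach spaces'',
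{\sl Trans. Amer. Math. Soc.} {\bf 200} (1974).

\bibitem{Wo}
M.P. Wojtkowski, ``Magnetic flows and Gaussian thermostats on manifolds of
negative curvature'', {\sl Fund. Math.} {\bf 163} (2000).

\end{thebibliography}

\end{document}
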